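\documentclass[10pt,a4paper]{article}
\usepackage[margin=2.54cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\im}{\mathrm i}
\newcommand{\e}{\varepsilon}
\newcommand{\s}{\sigma}
\newcommand{\tm}{\mathtt m}
\newcommand{\tT}{\mathtt T}
\newcommand{\cC}{\mathcal C}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}
\newcommand{\sS}{\mathscr S}
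\newcommand{\sC}{\mathscr C}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fA}{\mathfrak A}
\newcommand{\sM}{\mathsf M}
\newcommand{\sX}{\mathsf X}
\newcommand{\Lip}{\mathrm{Lip}}
\newcommand{\lin}{\mathrm{line}}
\newcommand{\jap}[1]{\langle #1\rangle}
\newcommand{\tn}[1]{|\mkern-2mu|\mkern-2mu|#1|\mkern-2mu|\mkern-2mu|}
\DeclareMathOperator{\meas}{meas}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\re}{Re}

\title{A short proof of the long time stability of small finite gap tori\\
of the cubic Schr\"odinger equation on $\T^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Maspero and Procesi proved that many small finite gap tori of the defocusing cubic Schr\"odinger equation are orbitally stable in $H^p(\T^2)$, $p>1$, for times of order $\delta^{-2}$ under perturbations of size $\delta$. We give a short proof of their theorem, under a slightly weaker arithmetic hypothesis.

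The reducibility scheme is run on quadratic Hamiltonians whose coefficients are Lipschitz functions of the Fourier index, for a metric in which all large integers are close to each other. This makes pseudo-differential regularization unnecessary. The third order Melnikov conditions are non-degenerate because a certain determinant is odd.
\end{abstract}

\tableofcontents

\section{Introduction and main result}

\subsection{Finite gap tori in two dimensions}

We consider the defocusing cubic Schr\"odinger equation
\begin{equation}\label{NLS}
\im\partial_t v=-\Delta v+|v|^2v,\qquad (x,y)\in\T^2=(\R/2\pi\Z)^2,
\end{equation}
near solutions which do not depend on $y$. Such solutions obey the one dimensional equation, which is integrable. Gr\'ebert and Kappeler \cite{GK} constructed for it a symplectic change of variables $\Phi:q\mapsto(z_m)_{m\in\Z}$, the \emph{Birkhoff map}, such that all the actions $|z_m|^2$ are conserved. Given sites $\cS=\{\tm_1<\dots<\tm_d\}\subset\Z$ and $I\in(0,\infty)^d$, the \emph{finite gap torus}
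\[
\tT(\cS,I):=\Phi^{-1}\big\{z:\ |z_{\tm_i}|^2=I_i\ \text{ for }1\le i\le d,\quad z_m=0\ \text{ for }m\notin\cS\big\}
\]
is therefore invariant under \eqref{NLS}. The question is how long a two dimensional perturbation stays near it. The next two definitions are taken from Maspero and Procesi \cite{MP}.

\begin{definition}\label{def:close}
Let $v\in H^p(\T^2)$, let $q$ be its average in $y$, and let $z=\Phi(q)$. Then $v$ is \emph{$\delta$-close} to $\tT(\cS,I)$ if\footnote{In \cite[Definition 1.1]{MP} the function $q$ is denoted by $v(x,0)$. Section 4.2 of that paper specifies that it is the function with Fourier coefficients $v_{(m,0)}$, that is, the average. The trace on $y=0$ cannot be meant: for the datum $e^{\im\tm_1x}(\sqrt I+\im\delta\cos y)$ the action of the trace moves by an amount of order $\sqrt I\,\delta\gg\delta^2$ in unit time.}
\[
\operatorname{dist}_{H^p(\T^2)}\big(v,\tT(\cS,I)\big)\le\delta,\qquad \big||z_{\tm_i}|^2-I_i\big|\le\delta^2\quad(1\le i\le d).
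\]
\end{definition}

\begin{definition}\label{def:gen}
The set $\cS$ is \emph{generic} if the following subsets of $\Z^2$ are pairwise disjoint:
\[
\sS:=\{(m,n):\ n\ne0,\ m\in\cS\},\qquad
\sC_{ik}:=\{(m,n):\ n\ne0,\ (m-\tm_i)(m-\tm_k)+n^2=0\}\quad(i<k).
\]
\end{definition}

Generic sets have density one, see Appendix \ref{app}. The result we prove is the following.

\begin{theorem}\label{thm:main}
Let $p>1$ and let $\cS$ be generic. There are constants $\e_\star,c_\star,k_\star,T_\star,C_\star>0$ and, for each $0<\e<\e_\star$, a compact set $\cI\subset(0,\e)^d$ of measure at least $c_\star\e^d$ with the following property. If $I\in\cI$, $0<\delta<k_\star\sqrt\e$, and $v(0)$ is $\delta$-close to $\tT(\cS,I)$, then the solution $v(t)$ of \eqref{NLS} is $C_\star\delta$-close to $\tT(\cS,I)$ for all $|t|\le T_\star\delta^{-2}$.
\end{theorem}

This is the main theorem of \cite{MP} (Theorem 1.3 there), with the same ranges of $p$, $\delta$, $t$ and the same uniformity in $\e$. As in that paper, $\cI$ is a Cantor-like set defined by Diophantine conditions. The proof in \cite{MP} also assumes that $\sum\ell_i\tm_i\neq0$ for all integer vectors with $0<|\ell|\le\mathtt L(d)$. We do not need this assumption.

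Related results are of three kinds. On the side of stability, Bambusi \cite{Bam} treated small tori in one dimension, and Faou, Gauckler and Lubich \cite{FGL} treated plane waves in any dimension, for much longer times. Haus, Langella, Maspero and Procesi \cite{HLMP} carried the scheme of \cite{MP} over to a quasi-periodically forced model, by means of finer expansions of the frequencies.

On the side of instability, the energy cascade of \cite{CKSTT} was realized near finite gap tori in \cite{GHHMP}, with the reducibility theorem of \cite{MP} as an input. The recent preprint of Chen \cite{Chen} constructs orbits which are unbounded in $H^p$; for $p\ge2$ they can start arbitrarily close to a plane wave.

Finally, quasi-periodic solutions depending on both variables were constructed by KAM methods in \cite{EK,GXY,PP15}. Several of our tools come from this third line of work, as we now explain.

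\subsection{Scheme of the proof}

The overall strategy is that of \cite{MP}: use Birkhoff coordinates for the average in $y$, reduce the quadratic part of the Hamiltonian to constant coefficients, and remove the cubic part. The simplifications are in how these steps are carried out.

\smallskip\noindent\emph{Step one: coordinates and norms.}
Conservation of momentum makes quadratic and cubic Hamiltonians behave like convolutions. It is then enough to bound the supremum of their coefficients, and majorant analytic Hamiltonians are not needed.

\smallskip\noindent\emph{Step two: reducibility.}
The measure estimates require some control of the normal frequencies $\Omega_{(m,n)}$ for large $m$ or $n$. In \cite{MP} this comes from first making the perturbation smoothing, and then propagating a splitting into two classes of smoothing operators through the KAM scheme. We only propagate the weaker property that the coefficients are Lipschitz in $m$ and in $n$ for the distance $\jap m^{-1}+\jap{m'}^{-1}$. The perturbation has this property from the start, since its coefficients do not depend on $(m,n)$. The inverse divisors have it because, in each variable, their integer part is either constant or grows at least linearly. This is an elementary variant of the T\"oplitz--Lipschitz condition of Eliasson and Kuksin \cite{EK}; see also \cite{GXY,PX}.

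\smallskip\noindent\emph{Step three: cubic terms.}
At order $\e$ a third order divisor is an eigenvalue of a matrix whose entries are linear in the rescaled actions $\lambda$. By conservation of mass, this matrix is the identity modulo $2$ at $\lambda=(1,\dots,1)$. So the divisor is not identically zero. This replaces the ten cases of \cite[Lemma 6.2]{MP}, and it is what removes the extra hypothesis on $\cS$.

\smallskip
The resonant blocks of Section \ref{sec:first} are those of \cite{MP}, which follows \cite{PP12}. The use of irreducible polynomials for the second order conditions comes from \cite{PPN,MP}. To the best of our recollection, reduction modulo $2$ already appears in \cite{PP10,PP12}, for Melnikov conditions of lower order. Our measure estimate is the induction of \cite[Appendix C]{MP}, recast as a pigeonhole argument. Cutting off the divisors, and describing the good parameters through the final frequencies, are standard devices; for the latter see \cite{BBM}.

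We take as known the properties of the one dimensional Birkhoff map listed in Theorem \ref{thm:B}, and the global well-posedness of \eqref{NLS} in $H^s(\T^2)$ for $s\ge1$ \cite{Bou}. No result of \cite{MP} is assumed.

\smallskip\noindent\emph{Structure of the paper.}
Section \ref{sec:nf} states a normal form theorem, and Section \ref{sec:fun} contains the estimates on polynomial Hamiltonians. The Hamiltonian is expanded in Section \ref{sec:prep} and diagonalized to first order in Section \ref{sec:first}. Section \ref{sec:mel} deals with the Melnikov conditions, Section \ref{sec:kam} with the KAM iteration, and Section \ref{sec:cubic} with the cubic terms. Theorem \ref{thm:main} is deduced in Section \ref{sec:end}.

\section{A normal form theorem}\label{sec:nf}

\paragraph{Conventions.}
Integrals are taken with respect to normalized Lebesgue measure, and functions are identified with their Fourier coefficients, indexed by $j=(m,n)\in\Z^2$. We write $\|\cdot\|$ for the norm of $H^p$ and of the corresponding sequence space $h^p$. The length $|j|$ is Euclidean, vectors with $d$ components carry the $\ell^1$ norm, and $\jap{\cdot}=1+|\cdot|$. The actions are $I=\e\lambda$, where $\lambda$ ranges over a closed ball $B\subset(0,1)^d$ to be chosen in Lemma \ref{lem:M}. The constants $C$, and the thresholds implicit in the word ``small'', depend on $p$, $\cS$, $B$, but never on $\e$, $\lambda$, $r$. The parameter $\e$ is always small, and additive constants in Hamiltonians are dropped.

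\paragraph{Mass shift and rescaling.}
The mass $M(v)=\int|v|^2$ is conserved. The substitution $v=\sqrt\e\,e^{-2\im M(v)t}u$ turns \eqref{NLS} into $\im\dot u_j=\partial\cH/\partial\bar u_j$, where
\[
\cH(u)=\int|\nabla u|^2+\e\Big(\frac12\int|u|^4-M(u)^2\Big).
\]

\paragraph{Adapted coordinates.}
Write $u=q+a$, where $q$ is the average of $u$ in $y$, and put $z=\Phi_\e(q):=\e^{-1/2}\Phi(\sqrt\e\,q)$. Let $\cJ:=\Z^2\setminus(\cS\times\{0\})$. We define $(\theta,Y,w)\in\T^d\times\R^d\times h^p(\cJ)$ by
\[
z_{\tm_i}=\sqrt{\lambda_i+Y_i}\,e^{-\im\theta_i},\qquad w_{(m,0)}=z_m\quad(m\notin\cS),\qquad w_{(m,n)}=a_{(m,n)}\quad(n\ne0).
\]
These coordinates are symplectic, and the torus is $\{Y=0,\ w=0\}$. The vector field of a Hamiltonian $F$ is $X_F=(\partial_YF,-\partial_\theta F,-\im\partial_{\bar w}F)$. We denote its flow by $\phi_F^t$, and we set $\phi_F=\phi^1_F$ and $\ad_FG=\{G,F\}=dG[X_F]$.

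\paragraph{Size of vector fields.}
Put
\[
\cU_r:=\{|Y|\le r^2,\ \|w\|\le r\},\qquad \tn{X}_r:=|X^{(\theta)}|+r^{-2}|X^{(Y)}|+r^{-1}\|X^{(w)}\|,
\]
and use the same symbol for the associated operator norm.

\begin{definition}
A Hamiltonian $R$ is \emph{of order four} if $\tn{X_R}_r\le Cr^2$ on $\cU_r$ for all small $r$. A symplectic $C^1$ diffeomorphism $\phi$ between neighborhoods of the torus is \emph{controlled} if, for all small $r$, one has $\phi^{\pm1}(\cU_r)\subset\cU_{Cr}$ and $\tn{D\phi^{\pm1}}_r\le C$ on $\cU_r$.
\end{definition}

A composition of two controlled maps is controlled. Since $X_{R\circ\phi}=(D\phi)^{-1}X_R\circ\phi$, composition with a controlled map preserves the class of Hamiltonians of order four.

\begin{theorem}\label{thm:nf}
Let $\cS$ be generic. There is a compact set $\cC\subset B$, depending on $\e$, with $\meas\cC\ge\frac12\meas B$, and for each $\lambda\in\cC$ a controlled map $\cT$, such that
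\[
\cH\circ\cT=\omega\cdot Y+\sum_{j\in\cJ}\Omega_j|w_j|^2+\e\cR .
\]
The frequencies $\omega_i=\tm_i^2+O(\e)$ and $\Omega_j=|j|^2+O(\e)$ are real, and $\cR$ is of order four.
\end{theorem}

\begin{remark}
The method of \cite{MP} also gives sharper asymptotics for $\Omega_j$, which are used in \cite{GHHMP}. They play no role in Theorem \ref{thm:main}, and we do not recover them.
\end{remark}

\section{Functional setting}\label{sec:fun}

\subsection{Quadratic and cubic Hamiltonians}

Write $w_j^+=w_j$, $w_j^-=\bar w_j$, and $\pi(\ell)=\sum_i\tm_i\ell_i$ for $\ell\in\Z^d$. The monomial $\fm=e^{-\im\ell\cdot\theta}w_{j_1}^{\s_1}\cdots w_{j_k}^{\s_k}$ is \emph{admissible} if it conserves mass and momentum:
\begin{equation}\label{adm}
\sum_i\ell_i+\sum_\alpha\s_\alpha=0,\qquad (\pi(\ell),0)+\sum_\alpha\s_\alpha j_\alpha=0 .
\end{equation}
A \emph{form} of degree $k\in\{2,3\}$ is a real valued series $F=\sum F_{\ell,\s}(j_1,\dots,j_k)\,\fm$ of admissible monomials, whose coefficients are symmetric in the pairs $(j_\alpha,\s_\alpha)$. For $s>0$ we set
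\[
|F|_s:=\sum_{\ell,\s}e^{s|\ell|}\sup_{j_1,\dots,j_k}|F_{\ell,\s}(j_1,\dots,j_k)| .
\]

\begin{lemma}\label{lem:forms}
Let $F$ be a form of degree $k$.
\begin{itemize}
\item[(i)] On $\cU_r$ one has $\tn{X_F}_r+\tn{DX_F}_r\le C_s\,r^{k-2}|F|_s$.
\item[(ii)] If $G$ is a quadratic form, then $\{F,G\}$ is a form of degree $k$, with $|\{F,G\}|_s\le6|F|_s|G|_s$, and $F\circ\phi_G=\exp(\ad_G)F$.
\item[(iii)] Let $\chi_0,\chi_1,\dots$ be quadratic forms with $\sum|\chi_\nu|_1\le C$. Then $\phi_{\chi_0}\circ\dots\circ\phi_{\chi_\nu}$ converges to a controlled map $\Psi$, and $F\circ\Psi$ is a form with $|F\circ\Psi|_1\le C|F|_1$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Fix $\ell$ and $\s$. By \eqref{adm}, their contribution to $\partial_{\bar w}F$ is dominated, entry by entry, by $\sup|F_{\ell,\s}|$ times convolutions of $k-1$ sequences $(|w_{\pm j}|)_j$, translated by $(\pi(\ell),0)$. Since $p>1$, the space $h^p(\Z^2)$ is a convolution algebra. The translation has norm at most $C\jap\ell^p$, and each derivative in $\theta$ costs a factor $|\ell|$. Hence $\partial_{\bar w}F$ and $\partial_\theta F$ are bounded homogeneous polynomials in $w$, of degrees $k-1$ and $k$. Their norms, and those of their derivatives in $\theta$, are at most $C_s|F|_s$.

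(ii) The coefficients of $\{F,G\}$ are obtained by symmetrizing
\begin{equation}\label{bracket}
-2\im k\sum_{\ell'+\ell''=\ell}\ \sum_{\s'=\pm}\s'\,F_{\ell',(\s_1,\dots,\s_{k-1},\s')}(j_1,\dots,j_{k-1},j')\;G_{\ell'',(-\s',\s_k)}(j',j_k).
\end{equation}
There is no sum over $j'$, because \eqref{adm} determines it. This gives the bound, and hence the convergence of the Lie series.

(iii) The flow of $\chi_\nu$ fixes $\theta$, and is real linear in $w$. Thus
\[
\phi_{\chi_\nu}(\theta,Y,w)=\big(\theta,\ Y+Q_\nu(\theta,w),\ L_\nu(\theta)w\big)
\]
with $Q_\nu$ quadratic in $w$. By (i), $L_\nu^{\pm1}-1$ and $Q_\nu$ are $O(|\chi_\nu|_1)$ in $C^1(\T^d)$. Composing a map $(L,Q)$ of this shape on the right with $\phi_{\chi_\nu}$ gives $(LL_\nu,\ Q_\nu+Q\circ L_\nu)$. Along the sequence of compositions, $L$, $L^{-1}$ and $Q$ therefore stay bounded in $C^1$ and have summable increments. The limit $\Psi$ is a symplectic $C^1$ diffeomorphism of the same shape. It commutes with the dilations $(\theta,Y,w)\mapsto(\theta,t^2Y,tw)$, so it is controlled. By (ii), the product of the operators $\exp(\ad_{\chi_\nu})$ converges in norm, which proves the last claim.
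\end{proof}

\subsection{Coefficients which are Lipschitz at infinity}

Give $\Z$ the distance $\mathrm d(m,m')=\jap m^{-1}+\jap{m'}^{-1}$ for $m\ne m'$, and give $\Z^2\times B$ the distance
\[
\mathrm d(m,m')+\mathrm d(n,n')+|\lambda-\lambda'| .
\]
For a function $f$ on a subset of $\Z^2\times B$, let $|f|_\infty$ be its supremum norm, $[f]$ its Lipschitz constant, and $|f|_\Lip=|f|_\infty+[f]$. If $\tilde f(j,\lambda)=f(\pm j+(h,0),\lambda)$, then
\begin{equation}\label{shift}
[\tilde f]\le[f]+2|h|\,|f|_\infty .
\end{equation}
Indeed $j\mapsto-j$ is an isometry, and the inequality $\jap m\le\jap{m+h}+|h|$ gives
\[
\min\big(2|f|_\infty,\ [f]\jap{m+h}^{-1}\big)\le\big([f]+2|h|\,|f|_\infty\big)\jap m^{-1}.
\]

A quadratic form, depending on $\lambda\in B$, is \emph{transverse} if it involves only modes with $n\ne0$. Since $j_2$ is determined by $\ell$, $\s$, $j_1$, we regard its coefficient $F_{\ell,\s}$ as a function of $(j_1,\lambda)$, and we set
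\[
\|F\|_s:=\sum_{\ell,\s}e^{s|\ell|}\big(\jap\ell\,|F_{\ell,\s}|_\infty+[F_{\ell,\s}]\big).
\]
Note that $|F|_s\le\|F\|_s$ for each $\lambda$.

\begin{lemma}\label{lem:alg}
Transverse quadratic forms satisfy $\|\{F,G\}\|_s\le C\|F\|_s\|G\|_s$, with $C$ independent of $s$.
\end{lemma}

\begin{proof}
Each term of the symmetrization of \eqref{bracket} is a multiple of a product $\tilde f\tilde g$. Here $f$ and $g$ are coefficients of $F$ and $G$, with indices $\ell'$ and $\ell''$, and the shifts satisfy $|h|\le C(|\ell'|+|\ell''|)$. By \eqref{shift},
\[
\jap{\ell'+\ell''}\,|\tilde f\tilde g|_\infty+[\tilde f\tilde g]\le[f]\,|g|_\infty+|f|_\infty[g]+C\jap{\ell'}\jap{\ell''}|f|_\infty|g|_\infty .
\]
It remains to multiply by $e^{s|\ell'|+s|\ell''|}$ and to sum.
\end{proof}

\subsection{One step of normal form}

Fix $\xi:B\to\R^d$; it will be specified in Proposition \ref{prop:prep}. For $\varpi:\cJ\times B\to\R$ put
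\[
E:=\sum_i\tm_i^2Y_i+\sum_j|j|^2|w_j|^2,\qquad \cN_\varpi:=E+\e\Big(\xi\cdot Y+\sum_j\varpi_j|w_j|^2\Big).
\]
Then $\{\cN_\varpi,\fm\}=\im\e D_\varpi(\fm)\,\fm$, where
\begin{equation}\label{div}
D_\varpi(\fm):=\frac{K(\fm)}\e+\xi\cdot\ell+\sum_\alpha\s_\alpha\varpi_{j_\alpha},\qquad
K(\fm):=\sum_i\tm_i^2\ell_i+\sum_\alpha\s_\alpha|j_\alpha|^2\in\Z .
\end{equation}
For bounded $\varpi$ the function $\cN_\varpi$ is smooth on the phase space, because $p>1$. By the proof of Lemma \ref{lem:forms}(i), its bracket with a form is an absolutely convergent series and may be computed term by term.

\begin{lemma}\label{lem:step}
Assume $|\xi|_\Lip+|\varpi|_\Lip\le C$ and $0<\kappa\le1/\e$. Given transverse quadratic forms $P$ and $P^\flat$, there are transverse quadratic forms $\chi$ and $P'$, defined on all of $B$, with
\[
\|\chi\|_s\le C(\kappa^{-1}+\kappa^{-2})\|P^\flat\|_s,\qquad
\|P'\|_s\le\big(e^{C\|\chi\|_s}-1\big)\big(\|P\|_s+\|P^\flat\|_s\big).
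\]
At every $\lambda$ where all the monomials of $P^\flat$ satisfy $|D_\varpi(\fm)|\ge\kappa$, one has
\begin{equation}\label{conj}
(\cN_\varpi+\e P)\circ\phi_\chi=\cN_\varpi+\e(P-P^\flat+P').
\end{equation}
\end{lemma}

\begin{proof}
Let $g(t)=t/\max(t^2,\kappa^2)$. This function is odd, it equals $1/t$ for $|t|\ge\kappa$, its Lipschitz constant is $\kappa^{-2}$, and $|g(t)|\le\min(\kappa^{-1},|t|^{-1})$. Define $\chi$ by multiplying the coefficient of each monomial $\fm$ of $P^\flat$ by $\im g(D_\varpi(\fm))$. Then $\chi$ is real, because $D_\varpi(\bar\fm)=-D_\varpi(\fm)$.

To estimate $\chi$, fix $\ell$, $\s$, and regard $K$ and $D_\varpi=K/\e+f$ as functions of $j_1=(m,n)$ and $\lambda$. By \eqref{shift}, $|f|_\Lip\le C\jap\ell$. In view of the weight $\jap\ell$ in $\|\cdot\|_s$, it suffices to show that
\begin{equation}\label{gD}
[g(D_\varpi)]\le C\jap\ell(\kappa^{-1}+\kappa^{-2}).
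\end{equation}
If $\s_1=\s_2$, then $|K|\ge m^2+n^2-C|\ell|$. If $\s_1=-\s_2$, then $K=\sum\tm_i^2\ell_i-\pi(\ell)(2m+\s_1\pi(\ell))$. So if $x$ is one of the variables $m,n$, and $K$ really depends on $x$, we have
\[
\jap x\le|K|+C\jap\ell\le\e|D_\varpi|+C\jap\ell,
\qquad\text{whence}\qquad
|g(D_\varpi)|\le C\jap\ell\,\kappa^{-1}\jap x^{-1}.
\]
The last bound proves \eqref{gD} for two points which differ in such a variable. At any other pair of points $K$ takes the same value, and \eqref{gD} follows from the Lipschitz bounds on $g$ and $f$.

Now put $P'=\sum_{k\ge1}\frac1{k!}\ad_\chi^k\big(P-\frac1{k+1}P^\flat\big)$, which is estimated by Lemma \ref{lem:alg}. Where all the divisors have modulus at least $\kappa$, we have $\{\cN_\varpi,\chi\}=-\e P^\flat$, and \eqref{conj} is the Lie series.
\end{proof}

\section{Preparation of the Hamiltonian}\label{sec:prep}

\subsection{The one dimensional Birkhoff map}

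We use the following published facts, rewritten in the normalization of \eqref{NLS}.

\begin{theorem}\label{thm:B}
In a neighborhood of the origin the following holds.
\begin{itemize}
\item[(i)] For every $s\ge0$, $\Phi$ is a real analytic symplectic local diffeomorphism from $H^s(\T)$ to $h^s(\Z)$, and $\Phi^{\pm1}(q)=q+O(\|q\|_{H^s}^3)$.
\item[(ii)] On $H^1$, the map $\Phi$ preserves $\sum|q_m|^2$ and $\sum m|q_m|^2$. It transforms $\int(|q_x|^2+\frac12|q|^4)$ into an analytic function of the actions $J_m=|z_m|^2$, of the form
\[
\sum m^2J_m+\Big(\sum J_m\Big)^2+\psi(J),\qquad \psi(J)=-\frac12\sum J_m^2+O(J^3).
\]
\item[(iii)] Let $\beta_m=\partial\psi/\partial J_m$. Then $z\mapsto(\beta_m)_m$ is real analytic from $h^1$ to $\ell^\infty$, and $z\mapsto(\jap m\beta_m)_m$ is real analytic from $h^2$ to $\ell^\infty$.
\end{itemize}
\end{theorem}

For (i) and (ii) see \cite{GK} and \cite[Theorems 1.1 and 1.2]{Mas}; the terms quadratic in $J$ are the resonant part of $\frac12\int|q|^4$. For (iii) see \cite[Section 2]{KST}.

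Phase rotations and translations are the Hamiltonian flows of the mass and the momentum. By (i) and (ii), they commute with $\Phi$.

\subsection{Expansion at the torus}

Let $q^0:=\sum_i\sqrt{\lambda_i}\,e^{\im(\tm_ix-\theta_i)}$, and put
\[
G_2(q,a):=\int\Big(2\big(|q|^2-M(q)\big)|a|^2+\re(\bar q^2a^2)\Big),\qquad H_2^0:=G_2(q^0,a).
\]

\begin{proposition}\label{prop:prep}
{\rm(i)} Let $r$ be small. If $\sqrt\e\,u$ is $\sqrt\e\,r$-close to $\tT(\cS,\e\lambda)$, then the coordinates of $u$ lie in $\cU_{Cr}$. If they lie in $\cU_r$, then $\sqrt\e\,u$ is $C\sqrt\e\,r$-close to $\tT(\cS,\e\lambda)$.

{\rm(ii)} One has
\[
\cH=\cN_{\varpi^\lin}+\e(H_2+H_3+R),
\]
where $\varpi^\lin_j=0$ for $n\ne0$, $H_2$ is a transverse quadratic form, $H_3$ is a cubic form, $R$ is of order four, and
\[
|\xi+\lambda|_\Lip+|\varpi^\lin|_\Lip+\|H_2-H_2^0\|_2\le C\e,\qquad \|H_2^0\|_2+|H_3|_1\le C .
\]
\end{proposition}

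\begin{proof}
We complexify, treating each variable and its conjugate as independent. By Theorem \ref{thm:B}(i), on any fixed complex ball of $L^2$ or $H^p$ the maps $\Phi_\e^{\pm1}$ are holomorphic and equal to $\mathrm{id}+O(\e)$.

(i) In particular $\Phi_\e$ is uniformly bi-Lipschitz. So the distance of $u$ from the rescaled torus is comparable to $\|w\|+|Y|$. The condition on the actions in Definition \ref{def:close} reads $|Y_i|\le r^2$.

(ii) Since $a$ has zero average in $y$, we have $\cH=E+\e W$ with
\[
W=\e^{-2}\psi(\e J)+G_2(q,a)+2\int|a|^2\re(\bar qa)+\frac12\int|a|^4-M(a)^2,\qquad q=\Phi_\e^{-1}(z).
\]
The vector field $X_W$ is holomorphic and bounded, uniformly in $\e$, for small complex $Y$ and $w$. For the first term this follows from Theorem \ref{thm:B}(iii). The other terms have polynomial vector fields on the algebra $H^p(\T^2)$, which we transport by the symplectic map $\Phi_\e$.

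Expand $W$ at the torus, giving weight $1$ to $w$ and weight $2$ to $Y$. Let $R$ be the remainder after the terms of weight at most $3$. At the point $(\theta,t^2Y,tw)$, the three components of $X_R$ are Taylor remainders, of orders $2$, $4$ and $3$, of bounded holomorphic functions of $t$. Hence $R$ is of order four.

The first term of $W$ depends only on the actions, so its contribution up to weight $3$ is $\xi\cdot Y+\sum\varpi_j^\lin|w_j|^2$. The coefficients are the values at the torus of $\e^{-1}\beta_m(\e J)$. By Theorem \ref{thm:B}(ii)--(iii) they equal $-J_m+O(\e/\jap m)$, uniformly for $\lambda$ in a complex neighborhood of $B$. This gives the bounds on $\xi$ and $\varpi^\lin$.

The other terms of $W$ are at least quadratic in $a$. Let $q^\e(\lambda,\theta)$ be the value of $q$ on the torus. Then $q^\e=q^0+O(\e)$ in $L^2$, for $|\operatorname{Im}\theta_i|\le3$ and complex $\lambda$ near $B$. The part of weight $2$ is $H_2=G_2(q^\e,a)$; we call $H_3$ the part of weight $3$. Both contain only admissible monomials, because $W$ is invariant under phase rotations and translations.

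Up to numerical factors, the coefficients of $H_2$ are Fourier coefficients in $(\theta,x)$ of $|q^\e|^2-M(q^\e)$, of $(q^\e)^2$, or of its conjugate. They do not depend on $j_1$. By Cauchy's estimates the coefficients of $H_2-H_2^0$ have Lipschitz norm at most $C\e e^{-3|\ell|}$, while $H_2^0$ contains only terms with $|\ell|\le2$.

In the same way, the coefficients of $H_3$ are given by Fourier coefficients of $q^\e$ and of products of $q^\e$ with $\partial q/\partial w^\pm_{(m,0)}$, each factor being possibly conjugated. These derivatives are bounded in $L^2$ uniformly in $m$, since $\Phi_\e^{-1}$ is holomorphic on $L^2$. So the coefficients of $H_3$ are at most $Ce^{-3|\ell|}$.
\end{proof}

\section{Normal form of the quadratic terms at first order}\label{sec:first}

Let $\sM(\lambda)$ be the symmetric $d\times d$ matrix with entries $\sM_{ik}=(2-\delta_{ik})\sqrt{\lambda_i\lambda_k}$, and let $\mu_1\ge\dots\ge\mu_d$ be its eigenvalues. Since $\cS$ is generic, we can define
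\begin{equation}\label{rho}
\rho_j(\lambda):=\begin{cases}
\mu_i-\lambda_i,& j=(\tm_i,n)\in\sS,\\[2pt]
\frac12\Big(\sqrt{(\lambda_i+\lambda_k)^2-16\lambda_i\lambda_k}-\lambda_i-\lambda_k\Big),& j\in\sC_{ik},\\[2pt]
0,&\text{for all other }j\in\cJ .
\end{cases}
\end{equation}

\begin{proposition}\label{prop:first}
One has $|\rho|_\Lip\le C$. There are transverse quadratic forms $\chi'$, $\chi''$, $P_0$ such that
\[
(\cN_{\varpi^\lin}+\e H_2)\circ\phi_{\chi'}\circ\phi_{\chi''}=\cN_{\varpi^\lin+\rho}+\e P_0,\qquad
\|\chi'\|_2+\|\chi''\|_2\le C,\qquad \|P_0\|_2\le C\e .
\]
\end{proposition}

We first choose the ball $B$.

\begin{lemma}\label{lem:M}
The polynomial $\det(t-\sM)$ is irreducible over the field $\R(\lambda)$. There is a closed ball $B\subset(0,1)^d$ near which $\lambda_i>14\lambda_{i+1}$, the $\mu_i$ are distinct and analytic, and $\sM=e^{-\im\sX}\diag(\mu_i)\,e^{\im\sX}$ for a Hermitian matrix $\sX(\lambda)$ depending smoothly on $\lambda$.
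\end{lemma}

\begin{proof}
The matrix $\sM+\diag(\lambda_i)$ has rank one. In the variables $t$ and $x_i=t+\lambda_i$ we get
\[
\det(t-\sM)=\Big(1-2\sum_i\frac{\lambda_i}{x_i}\Big)\prod_kx_k=(1-2d)\prod_kx_k+2t\sum_i\prod_{k\ne i}x_k .
\]
This has degree one in $t$ and coprime coefficients. It is thus irreducible in $\R[t,x]=\R[t,\lambda]$, and by Gauss's lemma also over $\R(\lambda)$. In particular its discriminant is a nonzero polynomial in $\lambda$.

Choose a point of $(0,1)^d$ with $\lambda_i>14\lambda_{i+1}$ at which the discriminant does not vanish. Near this point $\sM=U\diag(\mu_i)U^{-1}$ with $U$ orthogonal and analytic in $\lambda$. Take $\sX=\im\log U$, with a branch cut which avoids the spectrum of $U$.
\end{proof}

On $B$ we have $(\lambda_i+\lambda_k)^2>16\lambda_i\lambda_k$ for $i\ne k$, so all the $\rho_j$ are real and analytic. This is the reason for taking well separated actions.

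\begin{proof}[Proof of Proposition \ref{prop:first}]
\emph{Step 1: non resonant terms.} With sums over the $j=(m,n)$ such that $n\ne0$,
\[
H_2^0=2\sum_{i\ne k}\sum_j\sqrt{\lambda_i\lambda_k}\,e^{\im(\theta_k-\theta_i)}w_j\bar w_{j+(\tm_i-\tm_k,0)}
+\re\sum_{i,k}\sum_j\sqrt{\lambda_i\lambda_k}\,e^{\im(\theta_i+\theta_k)}w_jw_{j^*},
\]
where $j^*=(\tm_i+\tm_k,0)-j$. In the first sum $K=2(\tm_i-\tm_k)(\tm_k-m)$, which vanishes exactly when $m=\tm_k$. In the second sum $K=2[(m-\tm_i)(m-\tm_k)+n^2]$, which vanishes exactly on the circles of Definition \ref{def:gen}. Let $Z$ be the part of $H_2^0$ with $K=0$.

The coefficients of $Z$ are smooth in $\lambda$, vanish for large $|m|$, and do not depend on $n$ for large $|n|$. Any function with these three properties has finite Lipschitz norm. Hence $\|Z\|_2\le C$, and likewise $|\rho|_\Lip\le C$.

The monomials of $H_2^0-Z$ have $|\ell|\le2$ and $|K|\ge1$, so $|D_{\varpi^\lin}|\ge1/(2\e)$. Apply Lemma \ref{lem:step} with $P=H_2$, $P^\flat=H_2^0-Z$ and $\kappa=1/(2\e)$. We get $\chi'$ with $\|\chi'\|_2\le C\e$, and the new Hamiltonian is
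\begin{equation}\label{after1}
\Big(E+\e\sum_j\varpi_j^\lin|w_j|^2\Big)+\e(Z-\lambda\cdot Y)+\e\big((\xi+\lambda)\cdot Y+\tilde P\big),\qquad\|\tilde P\|_2\le C\e .
\end{equation}

\emph{Step 2: resonant terms.} Put $\iota(j)=i$ for $j=(\tm_i,n)\in\sS$. For $j\in\sC_{ik}$ put $\iota(j)=i$ if $n>0$, and $\iota(j)=k$ if $n<0$. This is unambiguous by genericity. Define
\[
b_j:=e^{\im\theta_{\iota(j)}}w_j,\qquad \tilde Y_i:=Y_i+\sum_{\iota(j)=i}|w_j|^2,\qquad\text{so that}\qquad\{b_j,\tilde Y_i\}=0 .
\]
Then $Z-\lambda\cdot Y$ is the sum of $-\lambda\cdot\tilde Y$ and of the following blocks, which involve disjoint sets of variables.

(a) For each $n\ne0$, the block $\bar b\cdot\sM b$, where $b=(b_{(\tm_i,n)})_i$. The time one flow of $\bar b\cdot\sX b$ is $b\mapsto e^{-\im\sX}b$. It turns the block into $\sum_i\mu_i|b_{(\tm_i,n)}|^2$.

(b) For each $j\in\sC_{ik}$ with $n>0$, the block $\lambda_i|b_j|^2+\lambda_k|b_{j^*}|^2+4\sqrt{\lambda_i\lambda_k}\,\re(b_jb_{j^*})$. Define $\vartheta$ by $\tanh2\vartheta=4\sqrt{\lambda_i\lambda_k}/(\lambda_i+\lambda_k)<1$. The time one flow of $-2\vartheta\operatorname{Im}(b_jb_{j^*})$ is
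\[
b_j\mapsto b_j\cosh\vartheta-\bar b_{j^*}\sinh\vartheta,\qquad b_{j^*}\mapsto b_{j^*}\cosh\vartheta-\bar b_j\sinh\vartheta .
\]
It turns the block into $(\lambda_i+\rho_j)|b_j|^2+(\lambda_k+\rho_{j^*})|b_{j^*}|^2$.

Let $\chi''$ be the sum of all these generators. Its flow preserves $\tilde Y$, so
\[
(Z-\lambda\cdot Y)\circ\phi_{\chi''}=-\lambda\cdot Y+\sum_j\rho_j|w_j|^2 .
\]
The form $\chi''$ is transverse, and its monomials have $|\ell|\le2$ and $K=0$. It therefore commutes with the first term of \eqref{after1}. Moreover $\|\chi''\|_2\le C$, for the same reason as for $Z$. Finally $\|\{(\xi+\lambda)\cdot Y,\chi''\}\|_2\le C\e$. By the Lie series and Lemma \ref{lem:alg}, the last term of \eqref{after1} becomes $\e((\xi+\lambda)\cdot Y+P_0)$ with $\|P_0\|_2\le C\e$.
\end{proof}

\section{Non-degeneracy and Melnikov conditions}\label{sec:mel}

Let $\fA$ be the set of admissible monomials of degree $2$ or $3$ with $\ell\ne0$. By \eqref{adm}, the sum $\sum\ell_i$ is odd in degree $3$, and the only admissible monomials of degree $2$ with $\ell=0$ are the $|w_j|^2$. Thus $\fA$ contains all the monomials that we have to remove.

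\begin{proposition}\label{prop:meas}
There are $\gamma,\tau>0$, independent of $\e$, with the following property. If $|\varpi-\rho|_\Lip\le\sqrt\e$, then the compact set
\[
\cC(\varpi):=\big\{\lambda\in B:\ |D_\varpi(\fm)|\ge\gamma|\ell|^{-\tau}\ \text{ for all }\fm\in\fA\big\}
\]
has measure at least $\frac12\meas B$.
\end{proposition}

We begin with the leading part of the divisors.

\begin{lemma}\label{lem:nd}
For $\fm\in\fA$, the function $f_\fm(\lambda):=-\lambda\cdot\ell+\sum_\alpha\s_\alpha\rho_{j_\alpha}(\lambda)$ is not identically zero on $B$.
\end{lemma}

\begin{proof}
The matrix $\sM$ is conjugate to the matrix $\sM'$ with entries $(2-\delta_{ik})\lambda_k$. In the three cases of \eqref{rho}, $\rho_j$ is therefore an eigenvalue of
\[
A_j=\sM'-\lambda_i,\qquad A_j=\begin{pmatrix}0&2\lambda_i\\-2\lambda_k&-\lambda_i-\lambda_k\end{pmatrix},\qquad A_j=(0),
\]
respectively. The entries of $A_j$ are linear in $\lambda$, and they are even integers at $\mathbf 1=(1,\dots,1)$.

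\emph{Degree three.} The function $f_\fm$ is an eigenvalue of
\[
-\lambda\cdot\ell+\s_1A_{j_1}\otimes1\otimes1+\s_2\,1\otimes A_{j_2}\otimes1+\s_3\,1\otimes1\otimes A_{j_3}.
\]
Since $\sum\ell_i$ is odd, at $\lambda=\mathbf 1$ this matrix is the identity modulo $2$, and its determinant is odd. The determinant is thus a nonzero polynomial in $\lambda$, and it cannot vanish identically on $B$.

\emph{Degree two.} We assume $f_\fm\equiv0$ and show that $\ell=0$. If $d=1$ this is clear, since $\rho=0$. Let $d\ge2$. The characteristic polynomial of each $A_j$ is irreducible over $\R(\lambda)$. On $\sS$ this is Lemma \ref{lem:M}. On $\sC_{ik}$ it holds because the discriminant $(\lambda_i+\lambda_k)^2-16\lambda_i\lambda_k$ takes negative values, and so is not a square.

The matrices $\s_1A_{j_1}$ and $\lambda\cdot\ell-\s_2A_{j_2}$ share the eigenvalue $\s_1\rho_{j_1}$. By irreducibility their characteristic polynomials coincide, for all $\lambda$. So $A_{j_1}$ and $A_{j_2}$ have the same size, and they have non-real eigenvalues on the same subset of $(0,\infty)^d$. This subset is empty for $j\in\sS$, and it is $\{(\lambda_i+\lambda_k)^2<16\lambda_i\lambda_k\}$ for $j\in\sC_{ik}$. Three possibilities remain.
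\begin{itemize}
\item Both matrices are $(0)$. Then $\ell=0$.
\item The sites lie on the same circle. Then $(\s_1+\s_2)\rho_{j_1}=\lambda\cdot\ell$ with $\rho_{j_1}\notin\R(\lambda)$, so $\ell=0$.
\item The sites are $(\tm_i,n_1)$ and $(\tm_k,n_2)$, in $\sS$. Equating traces gives
\[
\lambda\cdot\ell=\frac{\s_1+\s_2}d\sum_h\lambda_h-\s_1\lambda_i-\s_2\lambda_k .
\]
At $\mathbf 1$ this says that $\sum\ell_h=0$, so $\s_1+\s_2=0$ by \eqref{adm}. Then $f_\fm=\s_1(\mu_i-\mu_k)$. Hence $i=k$ and $\ell=0$.\qedhere
\end{itemize}
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:meas}]
Write $D_\varpi=K/\e+f$ as in \eqref{div}, with $\s_3=0$ and $j_3$ arbitrary in degree two.

\emph{Large $\ell$.} Fix $\ell$ with $|\ell|>N_*$, where $N_*$ is a large constant, and choose $i$ with $|\ell_i|\ge|\ell|/d$. For any signs and any triple $(j_1,j_2,j_3)\in\cJ^3$, admissible or not, the difference quotients of $f$ in $\lambda_i$ have modulus at least $|\ell|/d-C\e|\ell|-C\ge1$. Hence, for $K\in\Z$ and $0<t\le1$,
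\begin{equation}\label{slab}
\meas\{\lambda\in B:\ |K/\e+f|\le t\}\le Ct,
\end{equation}
and this set is empty unless $|K|\le C|\ell|$.

Put $\Lambda_k=|\ell|^{(d+2)7^k}$ for $0\le k\le7$, and $\tau=(d+2)7^7$. Suppose that $|D_\varpi(\fm)|<|\ell|^{-\tau}=\Lambda_7^{-1}$ at some $\lambda$. The triple $(j_1,j_2,j_3)$ has six integer coordinates, so one of the seven intervals $(\Lambda_k,\Lambda_{k+1}]$ contains the modulus of none of them. Replace by $\Lambda_{k+1}$ every coordinate whose modulus exceeds $\Lambda_{k+1}$. The new triple is still in $\cJ^3$, and it belongs to a list of at most $(2\Lambda_k+2)^6$ triples. Since $[\varpi]\le C$, the value of $f$ has changed by at most $C/\Lambda_{k+1}$.

Thus, for some $k$, the point $\lambda$ lies in one of at most $C|\ell|\Lambda_k^6$ sets \eqref{slab} with $t=C/\Lambda_{k+1}=C\Lambda_k^{-7}$. The parameters excluded by this $\ell$ have measure at most
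\[
C\sum_{k=0}^6|\ell|\,\Lambda_k^{-1}\le C|\ell|^{-d-1}.
\]
We fix $N_*$ so large that the sum of these bounds over $|\ell|>N_*$ is less than $\frac14\meas B$.

\emph{Small $\ell$.} For $|\ell|\le N_*$ there are only finitely many different functions $f_\fm$. They are analytic and, by Lemma \ref{lem:nd}, nonzero. So there is $\gamma\in(0,1)$ such that all of them satisfy $|f_\fm|\ge2\gamma$ outside a set of measure at most $\frac14\meas B$. Also $|f-f_\fm|\le C\sqrt\e\le\gamma$. Outside that set we get $|D_\varpi|\ge\gamma$ if $K=0$, and $|D_\varpi|\ge1/\e-C\ge\gamma$ if $K\ne0$.
\end{proof}

\section{KAM reducibility}\label{sec:kam}

\begin{theorem}\label{thm:kam}
There is a real function $\varpi$ with $|\varpi-\rho|_\Lip\le C\e$ and, for each $\lambda\in\cC(\varpi)$, a controlled map $\Psi$, such that
\[
\cH\circ\Psi=\cN_\varpi+\e(H_3'+R'),
\]
where $H_3'$ is a cubic form with $|H_3'|_1\le C$, and $R'$ is of order four.
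\end{theorem}

\begin{proof}
We start from $\varpi^0=\varpi^\lin+\rho$ and from the form $P_0$ of Proposition \ref{prop:first}. Let $\eta_0=C\e$ be the bound for $\|P_0\|_2$, and put
\[
\eta_\nu=\eta_0^{(3/2)^\nu},\qquad\kappa_\nu=\eta_\nu^{1/5},\qquad N_\nu=(\log\eta_\nu)^2,\qquad s_\nu=1+(2/3)^\nu .
\]
Given $\varpi^\nu$ and $P_\nu$, split
\[
P_\nu=\sum_jc_j^\nu|w_j|^2+P_\nu^\flat+P_\nu^\sharp
\]
into the parts with $\ell=0$, with $0<|\ell|\le N_\nu$, and with $|\ell|>N_\nu$. The $c_j^\nu$ are real, and they vanish for $n=0$. Let $\chi_\nu$ and $P_\nu'$ be given by Lemma \ref{lem:step}, applied to $\varpi^\nu,\kappa_\nu,P_\nu,P_\nu^\flat$. For all $\lambda\in B$ define
\[
\varpi^{\nu+1}=\varpi^\nu+c^\nu,\qquad P_{\nu+1}=P_\nu^\sharp+P_\nu' .
\]

We claim that $\|P_\nu\|_{s_\nu}\le\eta_\nu$. Assume this up to the index $\nu$. Then $|c^k|_\Lip\le C\eta_k$ for $k\le\nu$, so $|\varpi^\nu|_\Lip\le|\rho|_\Lip+1$. The constants in Lemma \ref{lem:step} are therefore independent of $\nu$, and
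\[
\|\chi_\nu\|_{s_\nu}\le C\eta_\nu^{3/5},\qquad\|P_\nu'\|_{s_\nu}\le C\eta_\nu^{8/5}.
\]
Moreover $(s_\nu-s_{\nu+1})N_\nu=\frac13|\log\eta_0|\,|\log\eta_\nu|\ge|\log\eta_\nu|$, so $\|P_\nu^\sharp\|_{s_{\nu+1}}\le\eta_\nu^2$. Since $\eta_\nu^2+C\eta_\nu^{8/5}\le\eta_\nu^{3/2}$, the claim follows. In particular $\varpi^\nu$ converges to a function $\varpi$ with $|\varpi-\varpi^\nu|_\Lip\le C\eta_\nu$.

Now let $\lambda\in\cC(\varpi)$. As $\eta_0$ is small, for every $\nu$ the monomials of $P_\nu^\flat$ satisfy
\[
|D_{\varpi^\nu}(\fm)|\ge\gamma|\log\eta_\nu|^{-2\tau}-C\eta_\nu\ge\kappa_\nu .
\]
By \eqref{conj}, $(\cN_{\varpi^\nu}+\e P_\nu)\circ\phi_{\chi_\nu}=\cN_{\varpi^{\nu+1}}+\e P_{\nu+1}$. Apply Lemma \ref{lem:forms}(iii) to the sequence $\chi',\chi'',\chi_0,\chi_1,\dots$. Passing to the limit we get $(\cN_{\varpi^\lin}+\e H_2)\circ\Psi=\cN_\varpi$. It remains to set $H_3'=H_3\circ\Psi$ and $R'=R\circ\Psi$.
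\end{proof}

\section{Removal of the cubic terms}\label{sec:cubic}

\begin{proof}[Proof of Theorem \ref{thm:nf}]
Take $\varpi$ from Theorem \ref{thm:kam} and let $\cC=\cC(\varpi)$. Its measure is estimated in Proposition \ref{prop:meas}. For $\lambda\in\cC$, define a cubic form $\chi$ by multiplying the coefficient of each monomial $\fm$ of $H_3'$ by $\im/D_\varpi(\fm)$. Then
\[
\{\cN_\varpi,\chi\}=-\e H_3',\qquad |\chi|_{1/2}\le\gamma^{-1}\sup_\ell\big(|\ell|^\tau e^{-|\ell|/2}\big)\,|H_3'|_1\le C .
\]
By Lemma \ref{lem:forms}(i), the fields $X_\chi$, $X_{H_3'}$ and their differentials are $O(r)$ on $\cU_{2r}$, in the norm $\tn\cdot_r$. By Gronwall's lemma the maps $\phi_\chi^t$ are controlled, uniformly for $|t|\le1$. Also $\{H_3',\chi\}$ is of order four, since its vector field is the commutator of these two fields. Now
\[
\cH\circ\Psi\circ\phi_\chi=\cN_\varpi-\e\int_0^1H_3'\circ\phi_\chi^t\,dt+\e(H_3'+R')\circ\phi_\chi=\cN_\varpi+\e\cR,
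\]
where, after an integration by parts,
\[
\cR=\int_0^1t\,\{H_3',\chi\}\circ\phi_\chi^t\,dt+R'\circ\phi_\chi .
\]
This is of order four, and we take $\cT=\Psi\circ\phi_\chi$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:end}

Let $\cI=\e\,\cC$, and let $I=\e\lambda$ with $\lambda\in\cC$. The phase factor relating $v$ and $\sqrt\e\,u$ changes neither the torus nor the actions, so we may ignore it.

Suppose first that $v(0)$ is smooth and $2\delta$-close to $\tT(\cS,I)$. Then $u$ is a $C^1$ curve in $H^p$. Let $(\theta,Y,w)(t)$ be the image of its coordinates under $\cT^{-1}$. By Proposition \ref{prop:prep}(i), and since $\cT$ is controlled, this curve starts in $\cU_r$ with $r=C\delta/\sqrt\e$. The radius $r$ is small if $k_\star$ is small. As long as the curve stays in $\cU_{2r}$, Theorem \ref{thm:nf} gives
\[
\dot Y=-\e\,\partial_\theta\cR,\qquad\frac d{dt}\big(e^{\im\Omega_jt}w_j\big)=-\im\e\,e^{\im\Omega_jt}\partial_{\bar w_j}\cR .
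\]
The $\Omega_j$ are real and $\cR$ is of order four, so
\[
|Y(t)|\le r^2+C\e r^4|t|,\qquad\|w(t)\|\le r+C\e r^3|t| .
\]
Since $\e r^2=C^2\delta^2$, the curve cannot leave $\cU_{2r}$ for $|t|\le T_\star\delta^{-2}$, provided $T_\star$ is small. Applying $\cT$ and Proposition \ref{prop:prep}(i) again, we find that $v(t)$ is $C_\star\delta$-close to the torus for these times.

A general $\delta$-close datum is a limit in $H^p$ of smooth $2\delta$-close data. The conclusion passes to the limit, because the flow of \eqref{NLS} is continuous on $H^p$. None of the constants depends on $\e$, $\lambda$ or $\delta$. \qed

\appendix
\section{Density of generic sets}\label{app}

For completeness we recall the count of \cite[Appendix A]{MP}.

\begin{lemma}
The number of non generic sets $\cS\subset[-N,N]$ with $d$ elements is $O(N^{d-1/2})$.
\end{lemma}

\begin{proof}
If $\cS$ is not generic, then some point $(m,n)\in\sC_{ik}$ satisfies either $m=\tm_l$ or $(m-\tm_l)(m-\tm_h)=-n^2\ne0$, with $l\notin\{i,k,h\}$. In both cases $\tm_l$ is determined by this point and by the other sites. There are $O(N^{d-1})$ choices for the other sites. The point solves $(2m-\tm_i-\tm_k)^2+(2n)^2=(\tm_i-\tm_k)^2$, which leaves $O(N^{1/2})$ choices by the divisor bound for sums of two squares.
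\end{proof}

\end{document}
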